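# A short proof of the Benjamin–Feir theorem for Stokes waves in finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Maspero and Ventura described the four Bloch eigenvalues near zero of a small Stokes wave in any finite depth, including the figure eight that appears above the Whitham–Benjamin depth. We give a short proof of their theorem. The eigenvalue problem is equivalent to a scalar equation, which reduces to a symmetric $3\times3$ matrix. Symmetry shows that its determinant is divisible by the fourth power of the Floquet exponent. The leading terms of the quotient follow from the dispersion relation, Stokes' speed correction and one first-order Fourier coefficient.

## 1. Known results and what is new

Following the deep-water work of Benjamin and Feir [2], Benjamin [1] and Whitham [17] predicted that small Stokes waves of wave number one are modulationally unstable when the depth exceeds $h_{WB}\approx1.363$. Bridges and Mielke [7] proved this instability. Other proofs are due to Nguyen and Strauss [13] and to Hur and Yang [11]. Berti, Maspero and Ventura determined the whole spectrum near zero in deep water [3] and in finite depth [4], and later settled the critical depth [6].

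Our subject is the main result of [4], namely Theorems 2.5 and 1.1 of its arXiv version. The existing approaches are as follows.

- In [4], a basis of the four-dimensional spectral subspace is built by Kato's similarity transformation and expanded by contour integrals. The resulting $4\times4$ matrix is rescaled and block-diagonalized in two stages.
- Sun and Wahlén [15] simplified this scheme for capillary-gravity waves. Fan and Sun [9] adapted their method to gravity waves with constant, possibly zero, vorticity. One constructs the exact generalized kernel and a dual basis, continues them in the Floquet exponent by Kato's method, expands and rescales a $4\times4$ matrix, and performs one block reduction. This is the simplest earlier proof I know.
- Chen and Nguyen [8], also allowing vorticity, expand Kato's $4\times4$ matrix with the help of computer algebra and analyse its spectrum directly.
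- Hsiao, Hur and Yang [10] use spatial dynamics and the periodic Evans function of [11].

**What is new** is the proof in Section 3. It uses no similarity transformation, no expansion of a spectral basis, no dual basis and no block-diagonalization. It does not need the full Jordan structure at zero Floquet exponent. The coefficients of the linearized operator are expanded only to *first* order in the amplitude.

We obtain the full statement of [4], including the matrix normal form and the uniformity in the depth, with slightly sharper remainders. From water-wave theory we quote only the existence of Stokes waves and the standard form of the linearized operator, both of which are needed to state the theorem. Appendix A rederives Stokes' classical speed correction. Appendix B proves by hand that the Whitham–Benjamin function changes sign exactly once.

Several ingredients have precedents. The picture of two sidebands coupled to a mean flow goes back to [1, 17]. Lyapunov–Schmidt reduction was applied to this problem in [13], and Weierstrass preparation in [11]. Differentiating the family of waves is classical in modulation theory and is used in [13, 15, 9]. For a two-layer compressible model, Wang and Wang [16, §3.1] use Schur complements and a symmetry argument related to our Step 3.

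## 2. Setting and statement

### Stokes waves

Take gravity $1$ and depth $h>0$. Put $D=-i\partial_x$ and
$$
\Omega(\xi)=\sqrt{\xi\tanh(h\xi)},\qquad c=\Omega(1),\qquad \beta=\frac{1-c^4}{2c},\qquad c_g=\Omega'(1)=\frac c2+\beta h .
$$
In a frame moving with speed $\sigma$, the water-wave equations are
$$
\eta_t=\sigma\eta_x+G(\eta)\psi,\qquad 
\psi_t=\sigma\psi_x-\eta-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}, \tag{1}
$$
where $G(\eta)$ is the Dirichlet–Neumann operator.

We use the classical existence theorem ([14]; see [5] for analyticity). Near $(\eta,\psi,\sigma)=(0,0,c)$, the nontrivial steady $2\pi$-periodic solutions with $\eta$ even and $\psi$ odd form a single curve $(\eta_\epsilon,\psi_\epsilon,c_\epsilon)$. Here $\epsilon$ is the coefficient of $\cos x$ in $\eta_\epsilon$. The curve comes from the analytic implicit function theorem and is analytic in $(x,\epsilon,h)$.

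By uniqueness, replacing $\epsilon$ by $-\epsilon$ shifts the wave by $\pi$ and preserves its speed. One has
$$
\eta_\epsilon=\epsilon\cos x+O(\epsilon^2),\qquad 
\psi_\epsilon=\epsilon c^{-1}\sin x+O(\epsilon^2),\qquad 
c_\epsilon=c+c_2\epsilon^2+O(\epsilon^4). \tag{2}
$$
Stokes' speed correction, derived in Appendix A, is
$$
2cc_2=\frac{9-10c^4+9c^8}{8c^6}-\beta^2. \tag{3}
$$

### The linearized operator

We recall the operator studied in [4]; see also [13]. The fluid velocity at the surface is $(V,B)$, where
$$
B=\frac{(\psi_\epsilon'-c_\epsilon)\eta_\epsilon'}{1+\eta_\epsilon'^2},\qquad V=\psi_\epsilon'-B\eta_\epsilon' .
$$
Map a strip of depth $d$ conformally onto the fluid, preserving the period. Write $X(x)+iY(x)$ for the resulting parametrization of the surface, with $X$ odd. It is analytic in $(\epsilon,h)$ and is determined by
$$
Y=\eta_\epsilon\circ X,\qquad d=h+\frac1{2\pi}\int_0^{2\pi}Y\,dx,\qquad X'=1+CY .
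$$
Here $C$ is the Fourier multiplier with symbol $C_k=k\coth(dk)$ for $k\ne0$, and $C_0=0$.

Linearize (1) at the Stokes wave and use the unknowns
$$
(u,v)=\mathcal W(\hat\eta,\hat\psi):=\big(X'\cdot(\hat\eta\circ X),\ (\hat\psi-B\hat\eta)\circ X\big).
$$
For Floquet exponent $\mu$, the linearized operator is
$$
L_{\mu,\epsilon}=\begin{pmatrix} i(D+\mu)\circ q& K\\ -a& iq\,(D+\mu)\end{pmatrix}:H^1(\mathbb T,\mathbb C^2)\to L^2(\mathbb T,\mathbb C^2),
$$
where
$$
K=(D+\mu)\tanh\big(d(D+\mu)\big),\qquad q=\frac{c_\epsilon-V\circ X}{X'},\qquad a=\frac{(1+(V-c_\epsilon)B')\circ X}{X'} .
$$
It is analytic in $(\mu,\epsilon,h)$. The functions $q,a$ are real and even. Replacing $\epsilon$ by $-\epsilon$ shifts them by $\pi$ and preserves $d$.

Up to $O(\epsilon^2)$, (2) gives $V=\epsilon c^{-1}\cos x$, $B=\epsilon c\sin x$ and $X'=1+\epsilon c^{-2}\cos x$. Hence $a=1-\epsilon(c^2+c^{-2})\cos x+O(\epsilon^2)$, and
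$$
q=c-\frac{2\epsilon}{c}\cos x+O(\epsilon^2),\qquad \frac qa=c-2\beta\epsilon\cos x+O(\epsilon^2). \tag{4}
$$

### The constants

The constants of [4] are $e_{12}=2c_g$ and
$$
e_{22}=\frac{(1-c^4)(1+3c^4)h^2+2c^2(c^4-1)h+c^4}{c^3}=-4\Omega''(1),
$$
$$
e_{WB}=\frac1c\left[\frac{9-10c^4+9c^8}{8c^6}-\frac{1+\beta c+3\beta^2h}{h-c_g^2}\right]. \tag{5}
$$
In the formula
$$
\Omega'(\xi)=\frac12\sqrt{\frac{\tanh (h\xi)}{\xi}}\left(1+\frac{2h\xi}{\sinh (2h\xi)}\right),\qquad \xi>0,
$$
both nonconstant factors are positive and have negative derivative. The last factor is less than $2$, and $\tanh h<h$. Therefore
$$
e_{22}>0,\qquad 0<c_g<c<\sqrt h. \tag{6}
$$
Since $1+\beta c+3\beta^2h=(1+\beta c_g)^2+\beta^2(h-c_g^2)$, formulas (3) and (5) give
$$
c\,e_{WB}=2cc_2-\frac{(1+\beta c_g)^2}{h-c_g^2}. \tag{7}
$$

### The theorem

Write $\rho=\mu^2+\epsilon^2$.

**Theorem.** *There are $r,\mu_0,\epsilon_0>0$ and real analytic, real-valued functions $s_0,s_\pm,\Delta$ of $(\mu^2,\epsilon^2)$, with*
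$$
s_0=c_g+O(\rho),\qquad s_\pm=\pm\sqrt{\frac{\tanh(h\mu)}{\mu}}+O(\epsilon^2),\qquad 
\Delta=8e_{WB}\epsilon^2-e_{22}\mu^2+O(\rho^2), \tag{8}
$$
*such that the following holds for $0\le\mu<\mu_0$ and $0\le\epsilon<\epsilon_0$. The numbers $r,\mu_0,\epsilon_0$ and the bounds in (8) are uniform for $h$ in compact subsets of $(0,\infty)$.*

**(a)** *The spectrum of $L_{\mu,\epsilon}$ in $|\lambda|<r$ consists of the following four eigenvalues, counted with algebraic multiplicity:*
$$
\lambda_1^\pm=i\mu(c-s_0)\pm\frac\mu8\sqrt{e_{22}\Delta},\qquad \lambda_0^\pm=i\mu(c-s_\pm).
$$

**(b)** *For $\mu>0$, the restriction of $L_{\mu,\epsilon}$ to the corresponding spectral subspace is represented by the matrix $\operatorname{diag}(\mathtt U,\mathtt S)$, where*
$$
\mathtt U=\mu\begin{pmatrix} i(c-s_0)&-e_{22}/8\\ -\Delta/8& i(c-s_0)\end{pmatrix},\qquad 
\mathtt S=\mu\begin{pmatrix} i\big(c-\frac{s_++s_-}2\big)&\big(\frac{s_+-s_-}2\big)^2\\ -1& i\big(c-\frac{s_++s_-}2\big)\end{pmatrix}.
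$$

**(c)** *The function $e_{WB}$ has exactly one zero $h_{WB}$, and it has the sign of $h-h_{WB}$. For $h\neq h_{WB}$ there is $\epsilon_1(h)>0$ such that the following holds for $\epsilon<\epsilon_1$.*

- *If $h<h_{WB}$, all four eigenvalues are purely imaginary.*
- *If $h>h_{WB}$, there is an analytic function*
$$
\underline\mu(\epsilon)=\sqrt{8e_{WB}/e_{22}}\;\epsilon\,\big(1+O(\epsilon^2)\big)
$$
*such that $\Delta$ has the sign of $\underline\mu(\epsilon)-\mu$.*

In the last case, for $\epsilon>0$, the eigenvalues $\lambda_1^\pm$ leave the origin with opposite nonzero real parts. They collide on the positive imaginary axis at $\mu=\underline\mu(\epsilon)$ and then remain on that axis. This is the upper loop of the figure eight. The lower loop follows from $L_{-\mu,\epsilon}=\overline{L_{\mu,\epsilon}}$.

To compare with [4], note that (8) gives
$$
\mathtt U_{11}=i\big((c-\tfrac12e_{12})\mu+O(\mu\rho)\big),\qquad 
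\mathtt U_{21}=-e_{WB}\mu\epsilon^2+O(\mu\epsilon^4)+\tfrac18e_{22}\mu^3\big(1+O(\rho)\big),
$$
$$
\mathtt S_{11}=i\big(c\mu+O(\mu\epsilon^2)\big),\qquad \mathtt S_{12}=\tanh(h\mu)+O(\mu\epsilon^2),
$$
with real analytic remainders. So (a) and (b) give Theorem 2.5 of [4], with its remainders $r_5$ and $r_8$ equal to zero. Parts (a) and (c) give its Theorem 1.1. Neither (b) nor Theorem 2.5 prescribes a normalization of the basis. The proof in [4] produces a symplectic basis, which we do not need.

## 3. Proof

Throughout, $\mu$ and $\epsilon$ are small real numbers of either sign. Every construction is analytic in $h$ as an additional parameter, so uniformity on compact sets of depths follows by a finite covering.

### Step 1. There are four small eigenvalues

On the Fourier mode $k$, the operator $L_{0,0}$ has eigenvalues $i(ck\pm\Omega(|k|))$. The function $\Omega(\xi)/\xi$ decreases strictly to $0$ and equals $c$ at $\xi=1$. So zero is an isolated eigenvalue of algebraic multiplicity four: it occurs twice for $k=0$ and once for each of $k=\pm1$. The symbol of the resolvent is $O(1/|k|)$, so the resolvent maps $L^2$ to $H^1$.

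Fix a small circle $|\lambda|=r$. By a Neumann series, the resolvent of $L_{\mu,\epsilon}$ on this circle depends continuously on $(\mu,\epsilon)$. Hence the spectral subspace $\mathcal V_{\mu,\epsilon}$ for $|\lambda|<r$ has dimension four, and the characteristic polynomial of $L_{\mu,\epsilon}|_{\mathcal V_{\mu,\epsilon}}$ is continuous in $(\mu,\epsilon)$ [12, IV, §§3.4–3.5].

### Step 2. Reduction to a symmetric $3\times3$ matrix

We look for eigenvalues of the form $\lambda=i\mu(c-s)$, with $s\in\mathbb C$ and $|s|<2\sqrt h$. Put
$$
A=q(D+\mu)-\mu(c-s),\qquad A^\dagger=(D+\mu)\circ q-\mu(c-s).
$$
The equation $(L_{\mu,\epsilon}-\lambda)(u,v)=(f_1,f_2)$ reads
$$
iA^\dagger u+Kv=f_1,\qquad -au+iAv=f_2 .
$$
The second equation gives $u=a^{-1}(iAv-f_2)$. The first then becomes
$$
Tv=f_1+iA^\dagger(f_2/a),\qquad T:=K-A^\dagger a^{-1}A:\ H^2\to L^2. \tag{9}
$$
For an eigenvector, $Av=-iau\in H^1$ forces $v\in H^2$. Thus $\ker(L_{\mu,\epsilon}-\lambda)\cong\ker T$.

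The operator $T$ is analytic in $(s,\mu,\epsilon)$. At $\epsilon=0$ it is the Fourier multiplier with symbol
$$
t_k=(k+\mu)\tanh\big(h(k+\mu)\big)-(ck+\mu s)^2. \tag{10}
$$
Let $P$ be the orthogonal projection onto the modes $|k|\le1$, and let $Q=1-P$. At $\mu=\epsilon=0$ we have
$$
t_k/k^2\le\tfrac12\tanh (2h)-\tanh h<0\qquad\text{for }|k|\ge2 .
$$
So $QTQ:QH^2\to QL^2$ is invertible for small $(\mu,\epsilon)$. Define the Schur complement
$$
M=PTP-PTQ\,(QTQ)^{-1}QTP .
$$
For every $v\in H^2$,
$$
MPv=PTv-PTQ\,(QTQ)^{-1}QTv, \tag{11}
$$
as one checks separately on the ranges of $P$ and $Q$. Consequently $P$ maps $\ker T$ isomorphically onto $\ker M$, with inverse $\xi\mapsto\xi-(QTQ)^{-1}QT\xi$. Since $T$ commutes with $P$ at $\epsilon=0$,
$$
PTQ=O(\epsilon),\qquad QTP=O(\epsilon),\qquad M=PTP+O(\epsilon^2). \tag{12}
$$

Use the inner product $\langle f,g\rangle=\frac1{2\pi}\int_0^{2\pi} f\bar g\,dx$, and write $M$ in the fixed orthonormal basis
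$$
\phi_1=\frac{e^{ix}-e^{-ix}}{\sqrt2},\qquad \phi_2=\frac{e^{ix}+e^{-ix}}{\sqrt2},\qquad\phi_3=1 .
$$
Multiplication by a real even function has a real symmetric matrix in the basis $(e^{ikx})$, and $A^\dagger$ is the transpose of $A$ in that basis. The $\phi_j$ have real Fourier coefficients. Hence the matrix $M$ is symmetric, and it is real for real $s$.

### Step 3. Symmetry removes the degeneracy

**Lemma 1.** *With $\Lambda=\operatorname{diag}(1,\mu,\mu)$,*
$$
M=\Lambda N\Lambda,\qquad N=\begin{pmatrix} n_{11}&n_{12}&\epsilon n_{13}\\ n_{12}&n_{22}&\epsilon n_{23}\\ \epsilon n_{13}&\epsilon n_{23}&n_{33}\end{pmatrix},
$$
*where the $n_{jk}$ are analytic functions of $(s,\mu^2,\epsilon^2)$, real for real $s$.*

*Proof.* The reflection $x\mapsto-x$ conjugates $T(s,\mu,\epsilon)$ to $T(s,-\mu,\epsilon)$. It commutes with $P$ and acts on the basis as $\operatorname{diag}(-1,1,1)$. So $M_{12}$ and $M_{13}$ are odd in $\mu$, while $M_{23}$ and the diagonal entries are even in $\mu$.

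The shift $x\mapsto x+\pi$ conjugates $T(s,\mu,\epsilon)$ to $T(s,\mu,-\epsilon)$. It commutes with $P$ and acts as $\operatorname{diag}(-1,-1,1)$. So $M_{13}$ and $M_{23}$ are odd in $\epsilon$, while $M_{12}$ and the diagonal entries are even in $\epsilon$.

Now let $\mu=0$. Clearly $T1=0$. Differentiating the steady equations (1) in $x$ shows that
$$
\mathcal W(\eta_\epsilon',\psi_\epsilon')=(Y',V\circ X)=\epsilon\,(-\sin x,\ c^{-1}\cos x)+O(\epsilon^2) \tag{13}
$$
lies in $\ker L_{0,\epsilon}$. Hence $M$ annihilates both $1$ and $P(V\circ X)$. Since $V\circ X$ is even, for small $\epsilon\neq0$ these two vectors span the same plane as $\phi_2$ and $\phi_3$.

So $M_{22},M_{23},M_{33}$ vanish at $\mu=0$, including at $\epsilon=0$ by continuity. Being even in $\mu$, they are divisible by $\mu^2$. ∎

### Step 4. The leading coefficients

**Lemma 2.** *Put $\gamma(s)=c_g^2+c\,\Omega''(1)-s^2$. Then*
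$$
n_{11}=\gamma(s)\mu^2+4cc_2\epsilon^2+O(\rho^2),
$$
*and, up to errors $O(\rho)$,*
$$
n_{12}=2c(c_g-s),\qquad n_{22}=\gamma(s),\qquad n_{33}=h-s^2,\qquad n_{13}=\sqrt2\,(1+\beta s).
$$

The value of $n_{23}$ will not be needed.

*Proof.* By Lemma 1, it suffices to find $M$ at $\epsilon=0$, the coefficient of $\mu\epsilon$ in $M_{13}$, and the coefficient of $\epsilon^2$ in $M_{11}$ at $\mu=0$. By analyticity we may take $s$ real.

*(i) The flat surface.* At $\epsilon=0$,
$$
M_{11}=M_{22}=\tfrac12(t_1+t_{-1}),\qquad M_{12}=\tfrac12(t_1-t_{-1}),\qquad M_{33}=t_0 .
$$
By (10),
$$
t_{\pm1}=\Omega(1\pm\mu)^2-(c\pm\mu s)^2=\pm2c(c_g-s)\mu+\gamma(s)\mu^2+O(\mu^3),
$$
$$
t_0=\mu^2\Big(\frac{\tanh (h\mu)}{\mu}-s^2\Big). \tag{14}
$$
This gives $n_{12}$, $n_{22}$, $n_{33}$ and the $\mu^2$ term of $n_{11}$.

*(ii) The coupling to the mean flow.* By (12), $M_{13}$ and $\langle T1,\phi_1\rangle$ have the same coefficient of $\mu\epsilon$. The function $K1$ is constant, $A1=\mu(q-c+s)$, and $A\phi_1=q\phi_2+O(\mu)$. Hence
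$$
\langle T1,\phi_1\rangle=-\langle a^{-1}A1,A\phi_1\rangle=-\mu\Big\langle\frac qa\,(q-c+s),\ \sqrt2\cos x\Big\rangle+O(\mu^2).
$$
By (4),
$$
\frac qa\,(q-c+s)=cs-2\epsilon(1+\beta s)\cos x+O(\epsilon^2).
$$
So the coefficient of $\mu\epsilon$ is $\sqrt2\,(1+\beta s)$.

*(iii) The speed correction.* Let $\mu=0$ and $(u,v)=\mathcal W(\partial_\epsilon\eta_\epsilon,\partial_\epsilon\psi_\epsilon)$. Then $v$ is odd and $v=c^{-1}\sin x+O(\epsilon)$. Differentiating the steady equations (1) in $\epsilon$ and using (13) gives
$$
L_{0,\epsilon}(u,v)=-(\partial_\epsilon c_\epsilon)\,\mathcal W(\eta_\epsilon',\psi_\epsilon')=2c_2\epsilon^2(\sin x,\,-c^{-1}\cos x)+O(\epsilon^3).
$$
At $\mu=0$ we have $iA^\dagger=\partial_x\circ q$, so (9) yields
$$
Tv=4c_2\epsilon^2\sin x+O(\epsilon^3).
$$
By (11) and (12), $MPv$ has the same expansion. Since $Pv$ is the multiple $(c^{-1}+O(\epsilon))\sin x$ of $\sin x$, we obtain $M_{11}=4cc_2\epsilon^2+O(\epsilon^3)$. ∎

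### Step 5. The roots of the determinant

Let $F=\det N$, that is,
$$
F=n_{22}\big(n_{11}n_{33}-\epsilon^2n_{13}^2\big)-n_{12}^2n_{33}+\epsilon^2n_{23}\big(2n_{12}n_{13}-n_{11}n_{23}\big). \tag{15}
$$
This is a real analytic function of $(s,\mu^2,\epsilon^2)$. For $\mu\ne0$, the number $i\mu(c-s)$ is an eigenvalue of $L_{\mu,\epsilon}$ exactly when $F=0$. By Lemma 2,
$$
F\big|_{\mu=\epsilon=0}=-4c^2(s-c_g)^2(h-s^2). \tag{16}
$$
By (6), the roots $\pm\sqrt h$ are simple and the root $c_g$ is exactly double.

The implicit function theorem continues the simple roots to real analytic, real-valued functions $s_\pm(\mu^2,\epsilon^2)$. At $\epsilon=0$, the entry $n_{33}$ is a factor of $F$. So (14) gives the formula for $s_\pm$ in (8).

At the double root we apply the Weierstrass preparation theorem. It writes $F$ locally as a nonvanishing analytic function $E$ times a monic quadratic in $s$ with real analytic coefficients. Completing the square,
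$$
F=E\cdot\big((s-s_0)^2+\delta\big), \tag{17}
$$
where $s_0$ and $\delta$ are real analytic in $(\mu^2,\epsilon^2)$. Comparison with (16) gives
$$
s_0=c_g+O(\rho),\qquad \delta=O(\rho),\qquad E\big|_{s=c_g}=-4c^2(h-c_g^2)+O(\rho).
$$

To find $\delta$, set $s=c_g$. There $n_{11}$ and $n_{12}$ are $O(\rho)$, so the last two terms of (15) are $O(\rho^2)$. Also $\gamma(c_g)=-ce_{22}/4$. By Lemma 2 and (7),
$$
\begin{aligned}
F\big|_{s=c_g}&=-\frac{ce_{22}}4\Big[\Big(4cc_2\epsilon^2-\frac{ce_{22}}4\mu^2\Big)(h-c_g^2)-2(1+\beta c_g)^2\epsilon^2\Big]+O(\rho^2)\\
&=-\frac{c^2e_{22}}{16}\,(h-c_g^2)\,\big(8e_{WB}\epsilon^2-e_{22}\mu^2\big)+O(\rho^2).
\end{aligned}
$$
On the other hand, (17) gives
$$
F\big|_{s=c_g}=-4c^2(h-c_g^2)\,\delta+O(\rho^2).
$$
Thus $\Delta:=64\,\delta/e_{22}$ satisfies (8). For $\mu>0$, the roots $s_0\pm i\sqrt\delta$ and $s_\pm$ give the eigenvalues $\lambda_1^\pm$ and $\lambda_0^\pm$ listed in (a).

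### Step 6. Conclusion

Shrink $\mu_0$ and $\epsilon_0$ so that these eigenvalues lie in $|\lambda|<r$ and
$$
\partial\Delta/\partial(\mu^2)=-e_{22}+O(\rho)<0. \tag{18}
$$

**(a)** If $\mu>0$ and $\Delta\ne0$, the four eigenvalues are distinct. By Step 1 they are the whole spectrum in the disc, and each is simple. By (18), such parameters are dense. Continuity of the characteristic polynomial gives (a) for all parameters.

**(b)** The matrix $\operatorname{diag}(\mathtt U,\mathtt S)$ has the eigenvalues listed in (a). If $\Delta\ne0$, they are distinct, so this matrix is similar to $L_{\mu,\epsilon}|_{\mathcal V_{\mu,\epsilon}}$.

If $\Delta=0$, there are two simple eigenvalues and one double eigenvalue, which corresponds to $s=s_0$. At $s=s_0$ the lower right $2\times2$ minor of $N$ equals
$$
-\tfrac14ce_{22}(h-c_g^2)+O(\rho)\ne0 .
$$
So $\dim\ker N=1$. By Step 2 and Lemma 1, the double eigenvalue has a single Jordan block. The same is true of $\mathtt U$, because $\mathtt U_{12}\ne0$. The two Jordan forms agree, which proves (b).

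**(c)** The sign of $e_{WB}$ is determined in Appendix B.

If $e_{WB}<0$, then $\Delta|_{\mu=0}\le0$ for small $\epsilon$. By (18), $\Delta<0$ for $0<\mu<\mu_0$.

If $e_{WB}>0$, the implicit function theorem solves $\Delta=0$ in the form
$$
\mu^2=\epsilon^2\big(8e_{WB}/e_{22}+O(\epsilon^2)\big),
$$
analytically in $\epsilon^2$. Taking the square root gives $\underline\mu(\epsilon)$, and (18) gives the sign of $\Delta$. ∎

## Appendix A. Stokes' speed correction

We prove (3). Let $Z(\zeta)$ be the conformal map of Section 2, with surface values $X+iY$. In the moving frame the complex potential is $-c_\epsilon\zeta$, up to a constant. The steady equations (1) give Bernoulli's law $(V-c_\epsilon)^2+B^2+2\eta_\epsilon=c_\epsilon^2$, which therefore reads
$$
(c_\epsilon^2-2Y)(X'^2+Y'^2)=c_\epsilon^2. \tag{19}
$$
Equivalently, $(c_\epsilon^2-2Y)(X'-iY')=c_\epsilon^2/Z'$ on the surface.

Suppose a periodic holomorphic function on the strip is real on the bottom and has imaginary part $f'$ on the top. By Fourier series, its real part on the top is $Cf$ plus a constant. Apply this to $c_\epsilon^2/Z'$, for which $f=Y^2-c_\epsilon^2Y$. Writing $Y=y_0+y$ with $y=\sum_{k\ge1}y_k\cos kx$, we obtain Babenko's equation
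$$
(c_\epsilon^2-2y_0)\,Cy-y-y\,Cy-\tfrac12C(y^2)=\text{const}. \tag{20}
$$
Here $y_1=\epsilon+O(\epsilon^2)$, the rest of $Y$ is $O(\epsilon^2)$, and $d=h+y_0$.

Put $\tau=\tanh h=c^2$. Up to $O(\epsilon^2)$, we have $C_1=1/\tau$ and $C_2=(1+\tau^2)/\tau$. The following three relations hold up to $O(\epsilon^3)$.

- The $\cos2x$ coefficient of (20) gives $(\tau C_2-1)y_2=\frac14(2C_1+C_2)\epsilon^2$. Hence
$$y_2=\frac{3+\tau^2}{4\tau^3}\,\epsilon^2 .$$
- The $\cos x$ coefficient of (20), divided by $y_1$, gives $(c_\epsilon^2-2y_0)\coth d-1=\frac12(2C_1+C_2)y_2$. Hence
$$c_\epsilon^2=\tau+(3-\tau^2)y_0+\tfrac12(3+\tau^2)y_2 .$$
- Averaging (19) in the form $X'^2+Y'^2=(1-2Y/c_\epsilon^2)^{-1}$ gives $\frac12(1+\tau^{-2})\epsilon^2=2y_0/\tau+2\epsilon^2/\tau^2$. Hence
$$y_0=-\frac{3-\tau^2}{4\tau}\,\epsilon^2 .$$

Combining them,
$$
2cc_2=\frac{(3+\tau^2)^2}{8\tau^3}-\frac{(3-\tau^2)^2}{4\tau}=\frac{9-10\tau^2+9\tau^4}{8\tau^3}-\frac{(1-\tau^2)^2}{4\tau},
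$$
which is (3). ∎

## Appendix B. The critical depth is unique

Put $z=c^4=\tanh^2h$, which increases from $0$ to $1$ with $h$. Define
$$
g=\frac h{c^2}=\sum_{n\ge0}\frac{z^n}{2n+1},\qquad 
w=1-\frac{c_g}c=\frac{1-(1-z)g}{2}=\sum_{n\ge1}\frac{z^n}{4n^2-1}.
$$
The coefficients $w_n$ of $w$ sum to $\frac12$, so $w\le z/2$. We claim that
$$
\frac{h-c_g^2}{c^2}=(g-1+2w)-w^2=z+z^2R(z), \tag{21}
$$
where $R$ has nonnegative Taylor coefficients. Indeed, the coefficient of $z^n$ in $g-1+2w$ is $1/(2n-1)$ for $n\geq1$. For $n\ge2$, the coefficient of $z^n$ in $w^2$ is at most
$$
2\sum_{1\le j\le n/2}w_jw_{n-j}\le\frac1{n^2-1}\le\frac1{2n-1}.
$$

Let $p(z)=(9-10z+9z^2)/8$. We have $1+\beta c+3\beta^2h=1+\frac14(1-z)(5-6w)$. So (5) and (21) give
$$
c\,(h-c_g^2)\,e_{WB}=-\frac98+\Big[\frac98z^2+\frac32(1-z)w\Big]+z\,p(z)\,R(z).
$$
The bracket has derivative at least $\frac94z-\frac32w>0$. The last term is nondecreasing, because $R$ is nonnegative and nondecreasing and $8(zp)'=9-20z+27z^2>0$.

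The right side is therefore strictly increasing in $z$. It equals $-9/8$ at $z=0$. It tends to $+\infty$ as $z\to1$, since $g\to\infty$ and hence $R\to\infty$. As $c(h-c_g^2)>0$, the function $e_{WB}$ has exactly one zero $h_{WB}$ and has the sign of $h-h_{WB}$. ∎

The familiar numerical value $h_{WB}\approx1.363$ is not used in the proof.
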